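\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title{{\sf Imaginary action from a self-dual spinfoam vertex, and the singularity of the EPRL asymptotics at $\gamma=\pm i$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodendorfer and Neiman observed that the large-spin exponent of the Lorentzian EPRL vertex acquires the imaginary part of the gravitational action if the Barbero-Immirzi parameter $\gamma$ is set to $\pm i$ after the calculation. We show that it can be set to this value before the calculation. We first determine how the one-loop coefficients of the two Lorentzian saddles depend on $\gamma$. For real $\gamma$ they are complex conjugates, as had been seen numerically. At $\gamma=\pm i$ they diverge for every 4-simplex, generically with a sixth-order pole, so the usual asymptotic formula fails there. We then continue the exact integrand to $\gamma=i$ at fixed areas. For a generic 4-simplex with spacelike triangles, its integral over a Lefschetz thimble converges once the areas are large enough. The exponent is the full complex Regge action, whether the tetrahedra are spacelike or timelike. The prefactor decays as the sixth power of the area instead of the twelfth, and its squared modulus gives the coefficient of the pole.
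\end{abstract}

\section{Introduction}

The gravitational action of a finite Lorentzian region is complex. Every 2-surface of area $A$ at which the boundary normal crosses the light cone, a ``signature flip'', contributes $iA/16G$ \cite{NeimanIm}. The same term is familiar in Regge calculus \cite{Sorkin}. It offers a sharp test for any quantum theory whose amplitudes are meant to behave as $e^{iS}$.

Bodendorfer and Neiman \cite{BN} applied this test to the Lorentzian EPRL vertex \cite{EPRL}. For a Lorentzian 4-simplex with spacelike tetrahedra, the vertex integral has two saddle points \cite{Barrett}, with actions (for $\gamma>0$)
\begin{equation}\label{eq:BN}
 S_\pm(\gamma)=\frac{1}{8\pi G}\sum_{a<b}A_{ab}\Big(\pm\Theta_{ab}-\frac{\Pi_{ab}}{\gamma}\Big).
\end{equation}
Here $A_{ab}$ is the area of the triangle between tetrahedra $a$ and $b$, and $|\Theta_{ab}|$ is the boost between them. If their outward normals have the same time orientation (a thick corner), then $\Theta_{ab}<0$ and $\Pi_{ab}=0$. Otherwise (a thin corner), $\Theta_{ab}>0$ and $\Pi_{ab}=\pi$. The observation of \cite{BN} is that \eqref{eq:BN} has the classical imaginary part at $\gamma=i$. The substitution is made in the leading exponent only, and is presented there as formal.

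Several related continuations have been studied since. Han and Liu \cite{HanLiu} complexified the integration variables and classified the complex critical points, allowing for timelike tetrahedra. Their on-shell actions contain $\pi/2$ terms at corners of mixed signature, but are determined only modulo $i\pi j$ and $\gamma\pi j$ for each triangle of spin $j$. Don\`a, Gozzini and Nicotra \cite{DGN} related the Euclidean and Lorentzian vertices by rotating $\gamma$ to imaginary values. The causal vertex of \cite{BCG} selects one of the two saddles, with a real action. As for the one-loop coefficients, Kami\'nski and Sahlmann \cite{KS} proved that the Hessians are nondegenerate for real $\gamma$. There is numerical evidence that the two coefficients are complex conjugates \cite{NeimanParity,DFSS,DS}, and a proof is listed as an open problem in \cite{BCG}. To our knowledge, their behavior at $\gamma=\pm i$ has not been determined, and no four-dimensional vertex with real areas has been evaluated at that value.

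We do both here. Section \ref{sec:why} explains what is missing from the substitution in \eqref{eq:BN}, and section \ref{sec:geometry} sets up the geometry. In section \ref{sec:EPRL} we show that, after a rescaling, $\gamma$ enters the Hessian only through a common shift of the ten boost angles by $-i\arctan\gamma$. The resulting formula \eqref{eq:N} proves the conjugacy relation and shows that the coefficients diverge at $\gamma=\pm i$. In section \ref{sec:selfdual} we define the vertex directly at $\gamma=i$, prove that it converges, and obtain our main result \eqref{eq:main}. Section \ref{sec:discussion} discusses its scope.

\section{Why is it not enough to set $\gamma=i$ at the end?}\label{sec:why}

We set $\hbar=1$, hold the geometry fixed, and write
\begin{equation}\label{eq:labels}
 \lambda=\frac1{8\pi G},\qquad \Lambda=\frac\lambda\gamma,\qquad j_{ab}=\Lambda A_{ab},\qquad \rho_{ab}=\gamma(j_{ab}+\kappa).
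\end{equation}
The large-area limit is $\lambda\to\infty$. The pair $(j,\rho)$ labels a representation of $SL(2,\C)$. Both $\kappa=0$ \cite{EPRL} and $\kappa=1$ \cite{Alexandrov,DingRovelli} are in use, and they give the same actions \eqref{eq:BN}. We continue from $\gamma>0$ to $\gamma=i$. The continuation from $\gamma<0$ to $\gamma=-i$ is its mirror image.

Each saddle contributes $\Lambda^{-12}N_\pm(\gamma)e^{iS_\pm(\gamma)}$ to the vertex. There are three gaps between this statement and a classical limit at $\gamma=i$. First, one may neglect $N_\pm$ against the exponential only if it stays finite, and we will find that it does not. Second, for half-integer spins the replacement $\Pi_{ab}\to\Pi_{ab}+4\pi m_{ab}$, with integer $m_{ab}$, leaves the amplitude unchanged, while at $\gamma=i$ it changes $\Im S_\pm$. If this branch is chosen separately for each causal type of simplex, the agreement with the classical action is partly an input. Third, there is no amplitude at $\gamma=i$ of which $e^{iS_\pm}$ is claimed to be the limit.

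We begin with the second point. The branch will be fixed once, on Euclidean metrics, and all Lorentzian simplices will be reached from there by continuation.

\section{The complex 4-simplex}\label{sec:geometry}

\subsection{Boundary data and self-dual frames}

Fix a 4-simplex in oriented $\R^4$, and give it at first a constant Euclidean metric. For each tetrahedron $a$, let $E_a$ be a positively oriented orthonormal frame made of the outward normal followed by a tangent triad. Let $n_{ab}$ be the outward unit normal to the triangle $ab$ within the tetrahedron $a$, so that
\begin{equation}\label{eq:closure}
 \sum_{b\ne a}A_{ab}\,n_{ab}=0 .
\end{equation}
For $a<b$, choose an orthonormal pair $(m_1,m_2)$ tangent to the triangle, with $(m_1,m_2,n_{ab})$ positively oriented in $a$. Then $(m_1,m_2,-n_{ba})$ is positively oriented in $b$. Let $u_{ab},u_{ba}\in SU(2)$ lift the rotations that express these two triads in the triads of $a$ and $b$. These are the boundary data. Using the same pair $(m_1,m_2)$ on both sides is the Regge phase convention of \cite{Barrett}. We construct all frames by the Gram-Schmidt process from fixed edge vectors.

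Identify a vector with the matrix $x^0-i\vec x\cdot\vec\sigma$, on which $(L,R)\in SU(2)\times SU(2)$ acts by $x\mapsto LxR^{-1}$. Let $\hat g_a$ be the first component of a lift of $E_5^{-1}E_a$, with $\hat g_5=1$. The two 4-frames adapted to a triangle differ by a rotation in the $03$ plane through the exterior dihedral angle $\theta_{ab}\in(0,\pi)$. Hence
\begin{equation}\label{eq:diag}
 \hat g_{ab}:=u_{ab}^{-1}\hat g_a^{-1}\hat g_b\,u_{ba}=\diag(l_{ab},l_{ab}^{-1}),\qquad \log l_{ab}=-\tfrac i2\theta_{ab},
\end{equation}
after a choice of the sign of each $u_{ab}$ with $a<b$. This choice can be made continuously on the convex cone of Euclidean metrics. The logarithm in \eqref{eq:diag} is the principal one, and it is the only branch that we will choose.

\subsection{Continuation to Lorentzian signature}

Let $h$ be a Lorentzian metric for which no edge, triangle or tetrahedron is null. Choose a unit timelike covector $t$ and put
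\begin{equation}
 h_\zeta=h+(1+\zeta)\,t\otimes t,\qquad \zeta\in\C\setminus(-\infty,0].
\end{equation}
This metric is Euclidean for $\zeta>0$, and tends to $h$ at the two endpoints $\zeta=-1\pm i0$. We label them by $\pm$.

The Gram determinant of any real subspace is proportional to $1+(\zeta-1)c$ for some $c\in[0,1]$. It has no zero in the cut plane, and it vanishes at $\zeta=-1$ only if the subspace is null. Therefore the frames, the areas and the matrices $u_{ab},\hat g_a$, now in $SL(2,\C)$, continue to both endpoints. Equations \eqref{eq:closure} and \eqref{eq:diag} continue with them. The result is independent of $t$, since the possible continuations form a discrete set and the choices of $t\otimes t$ are connected.

By Schwarz reflection, the two endpoints are related by $\hat g_a\mapsto\hat g_a^{\dagger-1}$. If the tetrahedra are spacelike, their metrics stay positive on the whole interval $-1\le\zeta\le1$. Both endpoints then carry the same boundary data in $SU(2)$.

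We next compute the continued angles, following the idea of the complex Regge calculus of \cite{Sorkin,Jia,ADP}. On the plane of covectors annihilating a triangle, $h_\zeta^{-1}$ has the form $\diag(1,\mu)$ in a fixed basis, where $\mu=1+(\zeta^{-1}-1)c'$ and $c'\in[0,1]$. Let the polar angle $\phi$ in this plane increase from one outward conormal to the other, over an interval shorter than $\pi$. Then
\begin{equation}\label{eq:angle}
 \theta_{ab}=\int\frac{\sqrt\mu\;d\phi}{\cos^2\phi+\mu\sin^2\phi}
\end{equation}
for $\zeta>0$, and hence for all $\zeta$.

For a timelike triangle, $\mu>0$ at the endpoints, $\theta_{ab}$ is real, and $A_{ab}=\pm i|A_{ab}|$. For a spacelike triangle, $A_{ab}>0$ and $\sqrt\mu=\mp i|\mu|^{1/2}$. The denominator in \eqref{eq:angle} becomes $n\cdot n\mp i0$, where $n$ is the conormal as it turns around the corner. At each zero of $n\cdot n$, its derivative has modulus $2|\mu|^{1/2}$. The Sokhotski formula gives
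\begin{equation}
 \Re\theta_{ab}=\frac\pi2\,\nu_{ab}
\end{equation}
at both endpoints, where $\nu_{ab}\in\{0,1,2\}$ counts the signature flips in the corner. We set $\nu_{ab}=0$ for timelike triangles. The integral \eqref{eq:angle} over a half-turn equals $\pi$, so between spacelike tetrahedra
\begin{equation}\label{eq:thetaL}
 \theta_{ab}=\Pi_{ab}\mp i\Theta_{ab}.
\end{equation}

At the two endpoints we now define
\begin{equation}\label{eq:Scl}
 S^{\rm cl}_\pm=\frac{i}{8\pi G}\sum_{a<b}A_{ab}\theta_{ab},\qquad\text{so that}\qquad \Im S^{\rm cl}_\pm=\frac1{16G}\sum_{a<b}\nu_{ab}A_{ab}.
\end{equation}
By \eqref{eq:angle}, $S^{\rm cl}_-$ is the sum of the York-Gibbons-Hawking corner integrals with the prescription $n\cdot n\to n\cdot n+i0$. It is thus the classical action of \cite{NeimanIm,BN}. The other endpoint gives $S^{\rm cl}_+=-\overline{S^{\rm cl}_-}$.

\subsection{The self-dual Hessian}\label{sec:H}

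Put $L_a=e^{X_a}\hat g_a$, with $X_a\in\mathfrak{sl}(2,\C)$ and $X_5=0$, and let $L_{ab}=u_{ab}^{-1}L_a^{-1}L_bu_{ba}$. For each triangle, dropping its label, define
\begin{equation}\label{eq:xz}
 k=\hat g_au_{ab}\,\hat g_{ab}^{1/2},\qquad x=k^{-1}(X_b-X_a)k,\qquad z=\big(k^{-1}[X_a,X_b]k\big)_{11}.
\end{equation}
Numerical subscripts on $x$, $L$ and similar matrices denote matrix entries. Since $L\equiv L_{ab}=\hat g_{ab}^{1/2}k^{-1}e^{-X_a}e^{X_b}k\,\hat g_{ab}^{1/2}$, we have $L_{12}=x_{12}$ and $L_{21}=x_{21}$ to first order. To second order,
\begin{equation}\label{eq:logs}
\begin{split}
 2\log L_{11}&=-i\theta+2x_{11}-z+x_{12}x_{21},\\
 -2\log L_{22}&=-i\theta+2x_{11}-z-x_{12}x_{21}.
\end{split}
\end{equation}
The linear term is $2x_{11}=\tr\big(B_{ab}(X_b-X_a)\big)$, where
\[
 B_{ab}=k\sigma_3k^{-1}=\hat g_a(n_{ab}\cdot\vec\sigma)\hat g_a^{-1}=-\hat g_b(n_{ba}\cdot\vec\sigma)\hat g_b^{-1}.
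\]
By \eqref{eq:closure}, it cancels in the sum over triangles weighted by area. Therefore
\begin{equation}\label{eq:W}
\begin{gathered}
 W:=2\sum_{a<b}A_{ab}\log(L_{ab})_{11}=W_0-H(X)+O(X^3),\\
 W_0=-i\sum A\theta,\qquad H(X)=\sum A\,(z-x_{12}x_{21}).
\end{gathered}
\end{equation}
We fix linear coordinates $X\in\C^{12}$ and use $H$ also for the symmetric matrix of this form.

We will need the following rigidity property, which is the argument of \cite{KS}:
\begin{equation}\label{eq:rigid}
 x_{12}=x_{21}=0\ \text{ on all triangles}\quad\Longrightarrow\quad X=0 .
\end{equation}
The hypothesis says that $X_b-X_a$ is a complex multiple of $B_{ab}$. With vectors written as matrices in the frame $E_5$, one has $B_{ab}=-i\,m_1m_2^{-1}$, and this is unchanged by rotations of the pair. The three triangles $ab$, $bc$, $ac$ share an edge, so we may take $m_2$ along it for all three. Their three vectors $m_1$ are linearly independent, and hence so are $B_{ab},B_{bc},B_{ac}$. The identity $(X_b-X_a)+(X_c-X_b)=X_c-X_a$ then forces $X_a=X_b=X_c$, which proves \eqref{eq:rigid}.

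For a Euclidean metric and anti-Hermitian $X_a$, the number $z$ is imaginary and $-x_{12}x_{21}=|x_{12}|^2$. By \eqref{eq:rigid}, $\Re H$ is positive definite on this real form, so $\det H\neq0$. Now $\det H$ is locally a holomorphic function of the complex metric along the path $h_\zeta$. If it vanished on an open set of Lorentzian metrics, it would vanish along the whole path, including its Euclidean end. Thus $\det H\ne0$ \emph{for all Lorentzian metrics outside a set of measure zero}. We call these metrics generic.

\section{The EPRL vertex for complex $\gamma$}\label{sec:EPRL}

In this section the tetrahedra are spacelike. The vertex amplitude is
\begin{equation}\label{eq:vertex}
 f_4=\int\prod_{a=1}^4dg_a\prod_{a<b}K_{ab}\big(u_{ab}^{-1}g_a^{-1}g_bu_{ba}\big),\qquad g_5=1 .
\end{equation}
The wedge amplitude $K(g)$ is the expectation value of $g$ in the state $|j,m=j\rangle$ of the lowest $SU(2)$ multiplet of the representation $(j,\rho)$. We normalize the Haar measure to be $d^{24}X$ at the identity.\footnote{The bilinear pairing used in \cite{Barrett} multiplies $f_4$ by a phase common to both saddles. Our wedge amplitudes are those of \cite{BCG}.}

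\subsection{An exact formula for the wedge amplitude}

On the lowest multiplet, the boost $e^{r\sigma_3/2}$ has the diagonal matrix elements \cite{Ruhl,Speziale,BCG}
\[
 d_m(r)=e^{-(j-i\rho+m+1)r}\,{}_2F_1\big(j+m+1,\,j+1-i\rho;\,2j+2;\,1-e^{-2r}\big).
\]
Apply Euler's integral to the parameter $j+1-i\rho$, and write its integration variable as $(1+e^{-r}\tau)^{-1}$. With the Beta function $\mathrm B=\mathrm B(j+1+i\rho,\,j+1-i\rho)$, this gives
\[
 d_m(r)=\frac1{\mathrm B}\int_0^\infty\frac{\tau^{j+i\rho}\,d\tau}{(e^{r/2}+\tau e^{-r/2})^{j-m+1}\,(e^{-r/2}+\tau e^{r/2})^{j+m+1}} .
\]
The integrand is $\tau^{j+i\rho}$ times a diagonal element of $\mathrm{Sym}^{2j}(M)/(\det M)^{2j+1}$, where $M=g+\tau g^{\dagger-1}$. Under left and right multiplication by $SU(2)$, $M$ transforms like $g$. The Cartan decomposition therefore extends the formula to every $g$. Writing $L=g$ and $R=g^{\dagger-1}$, we obtain
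\begin{equation}\label{eq:K}
 K(L,R)=\frac1{\mathrm B}\int_0^\infty d\tau\;\tau^{j+i\rho}\,\frac{(M_{11})^{2j}}{(\det M)^{2j+1}},\qquad M=L+\tau R .
\end{equation}

We now let $L$ and $R$ be independent elements of $SL(2,\C)$ near the central point
\begin{equation}\label{eq:center}
 L=\diag(l,l^{-1}),\qquad R=\diag(\tilde l,\tilde l^{-1}),\qquad 2\log l=r-i\Pi,\quad 2\log\tilde l=-r-i\Pi .
\end{equation}
By \eqref{eq:diag} and \eqref{eq:thetaL}, this point is $(\hat g_{ab},\hat g_{ab}^{\dagger-1})$ with $r=\mp\Theta$. Near it, $M_{11}$ and $\det M$ have no zero on the positive $\tau$ axis, so \eqref{eq:center} fixes their complex powers.

The distribution $\tau_+^{\epsilon-1}/\Gamma(\epsilon)$ is entire in $\epsilon$, and equals $\delta(\tau)$ at $\epsilon=0$. We use this at $\tau=0$ with $\epsilon=j+1+i\rho$, and at $1/\tau=0$ with $\epsilon=j+1-i\rho$. It follows that $K$ is holomorphic in $(L,R,j,\rho)$ as long as $2j+2\notin\{0,-1,\dots\}$. For $\kappa=1$ and $\gamma=i$ we have $j+1+i\rho=0$, and so
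\begin{equation}\label{eq:KSD}
 K(L,R)\big|_{\gamma=i}=(L_{11})^{2j}
\end{equation}
exactly, for complex $j$ of any size.

\subsection{The wedge amplitude at large area}

Let $\Re\gamma>0$ and define
\begin{equation}
 p=\frac{1-i\gamma}2,\qquad q=\frac{1+i\gamma}2,\qquad \delta=\frac12\log\frac pq=-i\arctan\gamma .
\end{equation}
By \eqref{eq:labels}, $\Re(jp)=\Re(jq)=\lambda A\Re(1/\gamma)>0$. For large $\lambda$ the integral \eqref{eq:K} thus converges at both ends. Its integrand is $e^{j\Phi}\tau^{i\kappa\gamma}/\det M$, with
\[
 \Phi=2q\log\tau-2\log\big(M_{22}-M_{12}M_{21}/M_{11}\big).
\]
At the central point, $\Phi=2q\log v-2\log(1+v)+\text{const}$, where $v=e^r\tau$. For nearby $(L,R)$, the change in $\Phi$ is holomorphic and uniformly small on any closed sector that avoids the negative axis. This is because the central values of $|M_{11}|$ and $|M_{22}|$ are bounded below there by a multiple of $1+|\tau|$. We may therefore rotate the contour to the ray through $v=q/p$.

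This ray is a descent path. Put $s=v/(1+v)$. At the central point, the derivative of $\Re(j\Phi)$ along the ray with respect to $\log|v|$ is $2\Re[j(q-s)]$. It is positive at $s=0$, negative at $s=1$, and zero on a straight line in the $s$ plane. The ray maps to a circular arc or segment from $0$ to $1$. It must cross that line exactly once and transversally, and it does so at $s=q$. Thus $\Re(j\Phi)$ has a single, nondegenerate maximum on the ray.

Laplace's method now applies uniformly for $(L,R)$ near the central point. It also applies to $\mathrm B$, which is the same integral at $L=R=1$. Hence
\begin{equation}\label{eq:WKB}
 K=e^{jw(L,R)}\big(K_0(L,R)+O(1/\lambda)\big),
\end{equation}
with $w$ and $K_0$ holomorphic. At the central point, \eqref{eq:K} reads
\[
 K=\frac{e^{-ij\Pi-i\rho r}}{\mathrm B}\int dv\,\frac{v^{j+i\rho}}{(1+v)^{2j+2}}\;\frac{1+v}{e^r+ve^{-r}} .
\]
Evaluating the last factor at $v=q/p$, we find there
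\begin{equation}\label{eq:K0}
 w=-i\Pi-i\gamma r,\qquad K_0=\frac{e^{-i\kappa\gamma r}}{pe^r+qe^{-r}}=\frac{e^{-i\kappa\gamma r}}{\cosh r-i\gamma\sinh r}.
\end{equation}

We also need $w$ to second order. If the term $M_{12}M_{21}$ is dropped, the saddle is at $\tau=qL_{22}/(pR_{22})$. The dropped term is itself of second order, so it can be evaluated at the central saddle $\tau=q\tilde l/(pl)$. Up to third-order terms,
\[
 w=-2p\log L_{22}-2q\log R_{22}+\frac{2\,(plL_{12}+q\tilde lR_{12})(plL_{21}+q\tilde lR_{21})}{pl^2+q\tilde l^2}.
\]
Put $R_a=e^{Y_a}\hat g_a^{\dagger-1}$. Define $y$ and $\tilde z$ as in \eqref{eq:xz}, with $Y$ and $k^{\dagger-1}$ in place of $X$ and $k$. We insert \eqref{eq:logs} and its counterpart for $R$, and use $l/\tilde l=e^r$, $pe^r=\sqrt{pq}\,e^{r+\delta}$ and $qe^{-r}=\sqrt{pq}\,e^{-r-\delta}$. The quadratic part of $w$ becomes
\[
 \tanh(r+\delta)\,(p\,x_{12}x_{21}-q\,y_{12}y_{21})+\sqrt{pq}\,\sech(r+\delta)\,(x_{12}y_{21}+y_{12}x_{21})-pz-q\tilde z .
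\]
In $\sum Aw$ the linear terms cancel, as in \eqref{eq:W}. The quadratic part is $-Q_\delta(\sqrt p\,X,\sqrt q\,Y)$, where
\begin{equation}\label{eq:Q}
\begin{split}
 Q_\delta(X,Y)=\sum A\,\big[\,z+\tilde z&-\tanh(r+\delta)\,(x_{12}x_{21}-y_{12}y_{21})\\
 &-\sech(r+\delta)\,(x_{12}y_{21}+y_{12}x_{21})\big].
\end{split}
\end{equation}
The quantities $x,y,z,\tilde z,r$ do not involve $\gamma$. It appears in $Q_\delta$ only through the shift $r\to r+\delta$.

\subsection{The one-loop coefficient}

On the real slice $Y_a=-X_a^\dagger$ we have $y=-x^\dagger$ and $\tilde z=-\bar z$, so that
\begin{equation}\label{eq:Qreal}
\begin{split}
 Q_\delta=\sum A\,\big[&\sech(r+\delta)\,(|x_{12}|^2+|x_{21}|^2)\\
 &-2i\tanh(r+\delta)\Im(x_{12}x_{21})+2i\Im z\,\big].
\end{split}
\end{equation}
For $\xi=\xi_1+i\xi_2$ with $|\xi_2|<\pi/2$,
\[
 \Re\sech\xi-|\Im\tanh\xi|=\frac{2\cos\xi_2\,(\cosh\xi_1-|\sin\xi_2|)}{\cosh2\xi_1+\cos2\xi_2}>0 .
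\]
Combining this with $2|x_{12}x_{21}|\le|x_{12}|^2+|x_{21}|^2$ and \eqref{eq:rigid}, we see that $\Re Q_\delta$ is positive definite on the real slice whenever $|\Im\delta|<\pi/2$. In terms of $\gamma$, this strip is the slit plane
\[
 \mathcal D=\C\setminus\{\,is:\ s\in\R,\ |s|\ge1\,\}.
\]
On this domain the Gaussian integral
\begin{equation}
 I_\pm(\delta)=\int_{\C^{12}}d^{24}X\;e^{-Q_\delta(X,-X^\dagger)}=\pi^{12}(\det Q_\delta)^{-1/2}
\end{equation}
converges absolutely, and is holomorphic and nowhere zero.

For $\gamma>0$, the points $g_a=\hat g_a$ at the two endpoints are the two saddles of \cite{Barrett}. Each has sixteen copies under $g_a\to\pm g_a$, of which we count one. For any $\Re\gamma>0$, we define the contribution $f_\pm$ of a saddle by integrating $\prod K(L_{ab},R_{ab})$, with the holomorphic extension of the Haar measure, over
\begin{equation}\label{eq:disc}
 X=(\gamma/p)^{1/2}Z,\qquad Y=-(\gamma/q)^{1/2}Z^\dagger,\qquad |Z|\le\varepsilon .
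\end{equation}
For $\gamma>0$ this is just a neighborhood of the saddle in \eqref{eq:vertex}. The exponent differs from its central value by $-\lambda Q_\delta(Z,-Z^\dagger)+O(\lambda|Z|^3)$, so a change of the small radius $\varepsilon$ has an exponentially small relative effect. The Jacobian is $\gamma^{12}(pq)^{-6}$, with $pq=(1+\gamma^2)/4$. Laplace's method and \eqref{eq:K0} give
\begin{equation}\label{eq:f}
 f_\pm=\Lambda^{-12}N_\pm(\gamma)\,e^{iS_\pm(\gamma)}\big(1+O(1/\lambda)\big),
\end{equation}
with $S_\pm(\gamma)$ exactly as in \eqref{eq:BN}, and
\begin{equation}\label{eq:N}
 \boxed{\;N_\pm(\gamma)=\frac{2^{12}\,I_\pm(-i\arctan\gamma)}{(1+\gamma^2)^6}\prod_{a<b}\frac{e^{\pm i\kappa\gamma\Theta_{ab}}}{\cosh\Theta_{ab}\pm i\gamma\sinh\Theta_{ab}}\;}
\end{equation}
The fact that $\kappa$ only shifts the two phases in opposite directions is also noted in \cite{foam}.

\subsection{Conjugacy and the singularity at $\gamma=\pm i$}\label{sec:pole}

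For every Lorentzian 4-simplex with spacelike tetrahedra, \eqref{eq:N} implies three statements.
\begin{enumerate}
 \item $N_\pm$ is holomorphic and nowhere zero on $\mathcal D$.
 \item $N_-(\gamma)=N_+(-\gamma)=\overline{N_+(\bar\gamma)}$. In particular, $N_-=\overline{N_+}$ for real $\gamma$.
 \item Let $d=\dim\ker H$ at the given saddle. As $\gamma\to i$ in $\mathcal D$, the product $(1+\gamma^2)^{6+d/2}N_\pm$ has a finite nonzero limit. For a generic simplex $N_\pm$ has a pole of order six, with
 \begin{equation}\label{eq:pole}
  \lim_{\gamma\to i}\,(1+\gamma^2)^6N_\pm(\gamma)=\frac{\pi^{12}}{|\det H|}\;e^{\pm(1-\kappa)\sum\Theta_{ab}} .
 \end{equation}
\end{enumerate}
By the second statement, the coefficients diverge at $\gamma=-i$ as well.

The first statement holds because $I_\pm$ has no zeros and the denominators in the product equal $\sqrt{1+\gamma^2}\cosh(r+\delta)$.

For the second, note that $\hat g_a\mapsto\hat g_a^{\dagger-1}$ exchanges $k$ with $k^{\dagger-1}$ and reverses every $r$. It turns $Q_\delta(X,Y)$ into $Q_{-\delta}(Y,X)$. Hence $I_-(\delta)=I_+(-\delta)$ and $N_-(\gamma)=N_+(-\gamma)$. Next, substitute $X\to iX$ in \eqref{eq:Qreal}. This preserves the measure and the first term, and reverses the other two. The outcome is $\overline{Q_{\bar\delta}}$, so $I_\pm(\delta)=\overline{I_\pm(\bar\delta)}$. Since $\delta\to\bar\delta$ corresponds to $\gamma\to-\bar\gamma$, we obtain $N_+(-\gamma)=\overline{N_+(\bar\gamma)}$.

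The same substitution shows that $I_\pm>0$ for real $\delta$. Indeed, the integral remains real and nonzero while we scale the imaginary part of \eqref{eq:Qreal} down to zero.

For the third statement, put $\eta=e^{-\delta}$, so that $\eta^2=q/p\sim(1+\gamma^2)/4$ as $\gamma\to i$. Expanding \eqref{eq:Qreal},
\[
 Q_\delta=2i\Im H(X)+2\eta\sum A\,e^{-r}\big(|x_{12}|^2+|x_{21}|^2\big)+O(\eta^2).
\]
The kernel of the real form $\Im H$ is $\ker H$, of real dimension $2d$. The coefficient of $\eta$ is positive definite on it, by \eqref{eq:rigid}. Taking a Schur complement gives $\det Q_\delta=c\,\eta^{2d}(1+O(\eta))$ with $c\neq0$. So $I_\pm$ is asymptotic to a nonzero multiple of $\eta^{-d}$, as claimed.

The determinant is even in $\eta$, as one sees from $Y\to-Y$ in \eqref{eq:Q}. For $d=0$, $I_\pm$ is therefore holomorphic in $\gamma$ at $\gamma=i$. A unitary change of coordinates brings $H$ to the form $\sum_nh_n(X^n)^2$ with $h_n>0$. At $\eta=0$ we then have $\det Q_\delta=\prod_n4h_n^2=2^{24}|\det H|^2$. Positivity of $I_\pm$ fixes the square root, and \eqref{eq:pole} follows.

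\section{The imaginary action from the self-dual vertex}\label{sec:selfdual}

\subsection{Definition}

Equation \eqref{eq:KSD} explains the divergence. At $\gamma=i$, with $\kappa=1$, the integrand does not depend on the twelve anti-self-dual variables. They have become gauge directions, and we drop their integration, just as the integration over $g_5$ is dropped in \eqref{eq:vertex}. We will check in section \ref{sec:compare} that the continuation in $\gamma$ leads to the same integral. The self-dual vertex is thus
\begin{equation}\label{eq:V}
 V_\pm=\int_\Gamma\omega\,\prod_{a<b}(L_{ab})_{11}^{\,2j_{ab}}=\int_\Gamma\omega\;e^{-i\lambda W},\qquad j_{ab}=-\frac{iA_{ab}}{8\pi G}.
\end{equation}
Here $\omega$ is the holomorphic Haar form on $SL(2,\C)^4$, equal to $d^{12}X$ at the identity. The integrand is that of the coherent $SU(2)$ $15j$ symbol, with imaginary spins. It makes sense for all the boundary data of section \ref{sec:geometry}, so we no longer require spacelike tetrahedra. We assume that the metric is generic.

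As in analytically continued Chern-Simons theory \cite{Witten}, we take $\Gamma$ to be the Lefschetz thimble of the classical solution $\hat g$. Thimbles were used for the real-$\gamma$ EPRL model in \cite{Thimble}. Fix an angle $\vartheta\in(0,\pi/2)$. By \eqref{eq:W} and the holomorphic Morse lemma, there are coordinates $\chi\in\C^{12}$ near $\hat g$ in which $W=W_0-e^{i\vartheta}\sum_n\chi_n^2$. The thimble starts as a small real ball $\sum_n\chi_n^2\le s_0$. This ball is swept out by spheres $\Sigma_s$ on which
\begin{equation}\label{eq:ray}
 W=W_0-e^{i\vartheta}s,\qquad |e^{-i\lambda W}|=|e^{-i\lambda W_0}|\,e^{-\lambda s\sin\vartheta}.
\end{equation}

\subsection{Convergence}\label{sec:conv}

Suppose that all triangles are spacelike, so that the $A_{ab}$ are real. We show that, for all but countably many $\vartheta$, the family $\Sigma_s$ extends to all $s>0$, and that the integral over $\Gamma=\bigcup_s\Sigma_s$ converges absolutely for large enough $\lambda$. The method is the Picard-Lefschetz theory of logarithmic forms (compare \cite{Pham,KoSo}). We give the argument because $W$ is multivalued and may have degenerate critical points, some of them at infinity.

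Let $\cX\subset SL(2,\C)^4$ be the smooth affine variety on which no $(L_{ab})_{11}$ vanishes. By resolution of singularities \cite{Hironaka}, $\cX=\bar\cX\setminus D$, with $\bar\cX$ smooth and projective, and $D$ given locally by $z_1\cdots z_m=0$ in holomorphic coordinates $z_n$. The logarithmic tangent bundle has the local frame $z_1\partial_1,\dots,z_m\partial_m,\partial_{m+1},\dots,\partial_{12}$, and $dW$ is a holomorphic section of its dual. Choose a smooth Hermitian metric on this bundle over $\bar\cX$. Let $\cZ\subset\bar\cX$ be the zero set of the section $dW$. It is a compact analytic set, so it has finitely many connected components.

At a point of $\cZ$, the coefficient of each $dz_n/z_n$ vanishes. This coefficient is the constant residue of $dW$ along $z_n=0$. Every branch of $W$ therefore extends holomorphically across $D$ near that point. The extension is locally constant on $\cZ$, because each irreducible component of $\cZ$ lies generically in one stratum of $(\bar\cX,D)$, and the derivatives of $W$ along that stratum vanish on it.

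Each connected component $\cZ_\alpha$ thus has a connected neighborhood on which $dW=dW_\alpha$, with $W_\alpha$ single-valued, bounded, and zero on $\cZ_\alpha$. The branches of $W$ there are $W_\alpha+c$, where $c$ ranges over a coset of the countable group $4\pi i\sum\mathbb ZA_{ab}$. We choose $\vartheta$ so that the open ray $W_0-e^{i\vartheta}s$, $s>0$, avoids all these constants $c$.

On $\bar\cX\setminus\cZ$, let $\mathbf v$ be the vector field metrically dual to $dW$, rescaled so that $dW(\mathbf v)=-e^{i\vartheta}$. It is a smooth logarithmic vector field, so its flow preserves $\cX$. For $s>s_0$ we define $\Sigma_s$ by flowing $\Sigma_{s_0}$ along $\mathbf v$. Then \eqref{eq:ray} continues to hold.

The flow can break down only if a trajectory accumulates on $\cZ$ at a finite value $s_*$. Outside any neighborhood of $\cZ$ the field $\mathbf v$ is bounded, so the trajectory can cross between two nested neighborhoods only finitely often. It eventually stays near a single $\cZ_\alpha$, where $W=W_\alpha+c$ with fixed $c$. Letting $s\to s_*$ gives $W_0-e^{i\vartheta}s_*=c$, which we have excluded. So $\Sigma_s$ exists for all $s$.

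Because the areas are real, $\Re W$ is single-valued on $\cX$ and bounded near $\cZ$. On $\Sigma_s$ it equals $\Re W_0-s\cos\vartheta$. For large $s$, the spheres therefore stay outside a fixed neighborhood of $\cZ$. There $\mathbf v$ and its covariant derivative are bounded, since smooth functions on $\bar\cX$ have bounded derivatives in the coordinates $(\log z_1,\dots,\log z_m,z_{m+1},\dots,z_{12})$. By Gr\"onwall's inequality, the volume of $\Sigma_s$ grows at most exponentially in $s$. Its distance from $\hat g$ grows at most linearly. As $\omega$ has poles of finite order on $D$, its norm on $\Sigma_s$ also grows at most exponentially.

Altogether,
\begin{equation}\label{eq:Borel}
 V_\pm=e^{-i\lambda W_0}\int_0^\infty ds\;e^{i\lambda e^{i\vartheta}s}\,P(s),\qquad P(s)=-e^{i\vartheta}\int_{\Sigma_s}\frac{\omega}{dW},
\end{equation}
with $\int_{\Sigma_s}|\omega/dW|\le Ce^{Cs}$ for a constant $C$ independent of $\lambda$. The integral \eqref{eq:V} converges absolutely when $\lambda\sin\vartheta>C$.

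The function $P$ is the period of a holomorphic form over a continuous family of compact cycles in the regular part of the level sets of $W$. It is therefore analytic in $s$, and is determined by its germ at $s=0$. So $V_\pm$ does not depend on the compactification or on the metric. By \eqref{eq:Borel}, it is the Borel sum of its own saddle-point expansion in the direction $\vartheta$.

\subsection{Asymptotics and comparison}\label{sec:compare}

By the bound just proved, the region $s>s_0$ in \eqref{eq:Borel} is exponentially small relative to $e^{-i\lambda W_0}$. On the ball, Laplace's method gives the factor $(\pi/\lambda)^6(\det H)^{-1/2}$, with the sign fixed by the orientation of $\Gamma$. Finally, $-i\lambda W_0=-\lambda\sum A\theta=iS^{\rm cl}_\pm$, by \eqref{eq:W} and \eqref{eq:Scl}. We have shown that, \emph{for every generic Lorentzian 4-simplex with spacelike triangles and non-null tetrahedra,}
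\begin{equation}\label{eq:main}
 \boxed{\;V_\pm=\frac{\pi^6}{\lambda^6\sqrt{\det H}}\;e^{iS^{\rm cl}_\pm}\big(1+O(1/\lambda)\big),\qquad \Im S^{\rm cl}_\pm=\frac1{16G}\sum_{a<b}\nu_{ab}A_{ab}\;}
\end{equation}
We note four features of this result.
\begin{enumerate}
 \item For spacelike tetrahedra, $S_\pm^{\rm cl}=S_\pm(i)$ by \eqref{eq:thetaL}. The exponent proposed in \cite{BN} is thus the exponent of an amplitude defined at $\gamma=i$.
 \item A corner between a spacelike and a timelike tetrahedron has $\nu_{ab}=1$ and contributes $A_{ab}/16G$. This is the classical value, and it lies outside the scope of \eqref{eq:BN}.
 \item The power of $\lambda$ is $-6$ rather than $-12$. The squared modulus of the coefficient $\pi^6(\det H)^{-1/2}$ is the coefficient \eqref{eq:pole} of the EPRL pole for $\kappa=1$.
 \item If some triangles are timelike, \eqref{eq:main} still holds for the integral over the initial ball, since the reality of the areas was used only in section \ref{sec:conv}.
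\end{enumerate}

It remains to check that dropping the anti-self-dual integration agrees with continuation in $\gamma$ at finite $\lambda$. Take spacelike tetrahedra and $\kappa=1$. As $\gamma\to i$, the form \eqref{eq:Q} tends to $H(X)+\tilde H(Y)$, where $\tilde H(Y)=-\overline{H(-Y^\dagger)}$. Both terms are nondegenerate. Choose real 12-dimensional subspaces $U$ and $\tilde U$ on which they are positive definite. For $\gamma_0$ close to $i$, with $\Re\gamma_0>0$, the form $\Re Q_\delta$ is then positive definite on $U\times\tilde U$.

Let $\Gamma_L$ and $\Gamma_R$ be small balls in $(\gamma_0/p_0)^{1/2}U$ and $(\gamma_0/q_0)^{1/2}\tilde U$. Let $F(\gamma)$ be the integral of $\prod K(L_{ab},R_{ab})$ over the fixed contour $\Gamma_L\times\Gamma_R$. It is holomorphic on $\C\setminus(-\infty,0]$. At $\gamma_0$, this contour and \eqref{eq:disc} are descent contours through the same nondegenerate saddle. With a suitable orientation, $F(\gamma_0)$ therefore has the same asymptotic expansion as $f_\pm$. At $\gamma=i$, \eqref{eq:KSD} gives the exact factorization
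\begin{equation}
 F(i)=\text{const}\cdot\int_{\Gamma_R}\omega\;\int_{\Gamma_L}\omega\,e^{-i\lambda W}.
\end{equation}
The first integral is nonzero and independent of $\lambda$. In the second, $\Gamma_L$ is a descent contour, because $\gamma_0/(ip_0)$ is close to $1$. Hence $F(i)$ has the same expansion as $V_\pm$, up to a constant gauge volume. A single holomorphic function thus has the EPRL asymptotics \eqref{eq:f} at $\gamma_0$ and the self-dual asymptotics \eqref{eq:main} at $i$.

\section{Discussion}\label{sec:discussion}

\subsection{What is chosen and what is derived}

An amplitude known at half-integer spins does not determine a unique function of complex spins, so some input is unavoidable. Ours consists of the continuation \eqref{eq:K}, the use of a thimble, and the Euclidean solution \eqref{eq:diag} with its principal logarithm. The opposite Euclidean solution has $\theta_{ab}\to-\theta_{ab}$ and leads to $e^{-iS_\pm^{\rm cl}}$. As in \cite{BN}, we have taken the damped alternative.

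These choices are made once and do not refer to a causal structure. The flip numbers $\nu_{ab}$, and the equal damping of the two Lorentzian saddles, then follow by continuation. A different initial logarithm would add a fixed linear combination of the areas to the exponent, the same for all causal types. The angle $\vartheta$ does not affect the asymptotic expansion.

\subsection{Extensions and limitations}

The simplex entered only through the closure relation, the range of the Euclidean angles, and the fact that three facets meet at each edge. Our derivations therefore also apply to the two geometric saddles of the vertex \cite{KKL,DS} dual to any simple convex 4-polytope. If it has $n$ facets, the number $12$ is replaced by $3(n-1)$ throughout.

We have not proved convergence of the full thimble integral when some triangles are timelike, and we have not treated the self-dual vertex on the locus $\det H=0$. Section \ref{sec:EPRL} concerns the saddle contributions to $f_4$, and gives no estimate for the rest of its noncompact integration domain. We have also not constructed a Hilbert space or a sum over internal areas at $\gamma=i$. Both would be needed to connect \eqref{eq:V} with the self-dual black hole state counting of \cite{FGNP}.

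\section{Conclusion}

We determined the dependence of the one-loop EPRL vertex on the Barbero-Immirzi parameter. The coefficients of the two Lorentzian saddles are complex conjugates for real $\gamma$, and both diverge at $\gamma=\pm i$. The large-spin formula therefore cannot be continued to the self-dual value. The exact integrand can, and it defines a convergent vertex with real areas. Its classical limit is the complex gravitational action, with an imaginary part $A/16G$ for each signature flip, for spacelike and timelike tetrahedra alike.

\end{document}
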